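\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{On the local learning requirement: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether rational agents discover the truth depends on who observes whom. For agents who act once and in a random order, Arieli, Sandomirskiy, and Smorodinsky (2020) showed that anyone who bridges many separate social circles is right with high probability. From this \emph{local learning requirement} they deduced that some symmetric networks aggregate information even after an adversary removes most of the agents.

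We give short, self-contained proofs of these results. The local theorem follows from a coupling and Chebyshev's inequality. It comes with a slightly better bound and holds in every equilibrium, whereas the original needs either a state-symmetric equilibrium or signals of precision above $3/4$. The applications, originally based on Ramanujan expanders, follow from a double count in a network made of cliques.
\end{abstract}

\section{Introduction}

People who choose between two products or two candidates often look at what their friends have chosen. This can pool dispersed information, but it can also spread a few early mistakes through the whole society. Which of the two happens depends on the social network and on the order of decisions.

\citet{ASS} isolate the role of the network by making the order random and unobserved. Their main theorem (Theorem~3.1 there) says that an agent is likely to act correctly if he has many high-degree friends who would be far from each other without him. They derive two consequences: learning is possible in a network where all agents occupy identical positions (Theorem~4.1), and it can survive the adversarial removal of all but a small fraction of the agents (Theorem~5.1). We reprove all three theorems, under the same numbers, and use no outside results beyond elementary probability and the notion of a coset.

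The original proof of the main theorem makes the actions of an agent's friends independent by conditioning on four things: the state, the agent's arrival time, the set of friends he observes, and the event that their influences stay local. Independence and informativeness must then be established under this conditioning, which is finally removed layer by layer. We instead replace each friend's action by the action he would take if only his own social circle existed, and we count a friend who has not yet arrived as a zero. The resulting votes are plainly independent given the state and the agent's arrival time. It then suffices to know their means, and Chebyshev's inequality does the work of all the exponential estimates. The argument does not use symmetry of the equilibrium, so we drop that assumption.

For robust learning, the original proof combines Ramanujan graphs \citep{LPS}, the expander mixing lemma \citep{AlonChung}, and a further lemma on the degrees of friends. We observe that short cycles are harmless as long as they stay inside one social circle. We therefore build the network from large cliques, called clubs. Whoever is removed, few of the remaining agents can have most of their clubs nearly empty, and this count is the entire proof of robustness.

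\subsection{Related literature}

Herding among rational agents goes back to \citet{Banerjee} and \citet{BHW}. \citet{Acemoglu} study it on networks that come with a fixed order of decisions. Random order on a given network was introduced by \citet{Bahar}, who showed that unbalanced complete bipartite graphs support learning.

The closest work is \citet{ASS}, and we keep three of its ideas. Long chains of influence are ruled out by counting paths, an argument also familiar from local algorithms \citep{NguyenOnak}. An agent's equilibrium action is compared with a vote among his friends, and each friend's action with that friend's own signal. Finally, a high-degree agent estimates his arrival time by the fraction of friends he observes.

We know of no other proof of these theorems. \citet{Lu} and \citet{Guo} give further conditions for learning under random order, and the latter show that every network that learns tolerates a bounded number of adversarial changes. In both papers the agents know the realized order, so the difficulty handled by our Lemma~\ref{lm_informative} does not arise.

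Tree-like unions of cliques appear, under the name of social quilts, in the model of repeated communication of \citet{LiTan}. To make our network finite and symmetric we use a classical device, letting permutations act on short words. \citet{Biggs88,Biggs89} used it to obtain Cayley graphs of large girth, and \citet{Otto} extended it to cycles of cosets. We claim no novelty for this device, only for its use in place of expanders.

\subsection{Structure of the paper}

Section~\ref{sec_model} recalls the model, and Section~\ref{sec_local} proves the main theorem. Sections~\ref{sec_symmetric} and~\ref{sec_robust} derive the two consequences from a network of clubs, which is constructed in Appendix~\ref{app_clubs}. Section~\ref{sec_discussion} comments on the scope of the argument.

\section{The model}\label{sec_model}

The model is that of \citet{ASS}, with the labels $\pm1$ in place of $0$ and $1$. Agents are the vertices of a finite undirected graph $G=(V,E)$, and adjacent agents are \emph{friends}. The state $\theta$ is uniform on $\{-1,1\}$. Agent $v$ has a signal $s_v\in\{-1,1\}$. Given $\theta$, the signals are independent and each is correct with probability $p\in(\frac12,1]$. We put
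\[
q=2p-1=\E[\theta s_v].
\]
The arrival times $T=(t_v)_{v\in V}$ are independent, uniform on $[0,1]$, and independent of the state and the signals. We ignore ties.

At time $t_v$, agent $v$ chooses $a_v\in\{-1,1\}$. He earns $1$ if $a_v=\theta$ and $0$ otherwise. His information $I_v$ consists of $s_v$, the set $F_{v,T}$ of friends who preceded him, and their actions. Agents know the network but do not see arrival times, including their own.

\subsection{Equilibria}

A strategy assigns a distribution over actions to every possible value of $I_v$. We implement the randomization by a private seed $\omega_v$, independent of everything else, and call $(t_v,s_v,\omega_v)$ the \emph{data} of $v$. Given $\theta$, different agents have independent data.

Let $\sigma$ be any equilibrium of this Bayesian game. The strategy of $v$ affects only those who come after him, so it has no effect on the law of $(\theta,I_v)$. Hence $v$ maximizes $\E[\theta a_v\mid I_v]$ at each value of $I_v$ that has positive probability. Consequently,
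\begin{equation}\label{eq_best_reply}
\E[\theta a_v\, w]\ \ge\ \E[\theta a'\, w]
\end{equation}
for all functions $a'\in\{-1,1\}$ and $w\ge0$ of $I_v$. This is the only property of equilibrium that we use.

\subsection{Learning}

\begin{definition}[Learning quality]
The learning qualities of an agent and of a network are
\[
l_\sigma(v)=\P(a_v=\theta)\qquad\text{and}\qquad L_\sigma(G)=\frac1{|V|}\sum_{v\in V}l_\sigma(v).
\]
\end{definition}

\subsection{Notation}

We write $G^{V'}$ for the subnetwork induced by $V'\subset V$, and $G\setminus v$ for $G^{V\setminus\{v\}}$. The \emph{$r$-neighborhood} of $u$ is the set of agents at distance at most $r$ from $u$. A path $(z_0,\dots,z_\ell)$ has length $\ell$, and it is \emph{descending} if $t_{z_0}>\dots>t_{z_\ell}$. The parameters $d,r,D$ are positive integers, and
\[
\eta=\left(\frac{eD}{r}\right)^{r}.
\]

\section{Learning and local structure}\label{sec_local}

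We first show that a friend of $v$ usually acts as if the world ended at the border of his social circle. We then use this to bound the learning quality of $v$.

\subsection{Local copies of decisions}

Let $u$ be a friend of $v$, let $B_u$ be the $r$-neighborhood of $u$ in $G\setminus v$, and suppose that all agents in $B_u$ have degree at most $D$. Run the process again, with the same data and the same strategies, but let only the agents of $B_u$ arrive. Denote by $b_u$ the action of $u$ in this run. Let $C_u$ be the event that $G\setminus v$ contains a descending path of length $r$ starting at $u$.

\begin{lemma}[Local copies]\label{lm_local}
The action $b_u$ and the event $C_u$ are determined by the data of the agents in $B_u$, and $\P(C_u)\le\eta$. If $t_u<t_v$ and $C_u$ does not occur, then $a_u=b_u$.
\end{lemma}

\begin{proof}
Paths of length $r$ from $u$ in $G\setminus v$ lie in $B_u$, which gives the first claim. There are at most $D^r$ of them, and each is descending with probability at most $1/r!\le(e/r)^r$. Thus $\P(C_u)\le\eta$.

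Suppose that $t_u<t_v$ and $C_u$ does not occur. Every descending path from $u$ in $G$ then avoids $v$ and has length less than $r$. So the set $H$ of endpoints of such paths, which includes $u$, lies in $B_u$. The set $H$ contains all earlier friends of each of its members. By induction on the order of arrival, each member of $H$ has the same information, and takes the same action, in both runs.
\end{proof}

\subsection{The local learning requirement}

\begin{definition}[\citealp{ASS}]
Agent $v$ meets the \emph{local learning requirement} with parameters $(d,r,D)$ if he has a set $F$ of $d$ friends such that every $u\in F$ has degree at least $d$, the sets $(B_u)_{u\in F}$ are pairwise disjoint, and no agent in these sets has degree above $D$.
\end{definition}

\begin{theorem}\label{th_local}
Let $v$ meet the local learning requirement with parameters $(d,r,D)$. Then for every $p>\frac12$ and every equilibrium $\sigma$,
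\begin{equation}\label{eq_main}
l_\sigma(v)\ \ge\ 1-d\left(\frac{eD}{r}\right)^{r}-\frac{16}{(2p-1)\sqrt d}.
\end{equation}
\end{theorem}

The original theorem bounds the probability of a mistake by
\[
\psi+\frac{18}{\sqrt{d-1}\,(2p-1-\psi)},\qquad \psi=2d\left(\frac{eD}{r}\right)^{r},
\]
provided that the denominator is positive and the equilibrium is state-symmetric, i.e., invariant under flipping the state, signals, and actions. For other equilibria it has the smaller number $4p-3$ in place of $2p-1$. Inequality~\eqref{eq_main} implies both versions term by term.

The idea is that an agent arriving at time $t$ sees about $td$ friends from $F$, and each of them is roughly as reliable as a private signal. Their vote, divided by $d$, therefore leans toward the true state by roughly $qt$ or more, while its noise is of order $1/\sqrt d$. The agent is misled mainly when $t$ is of order $1/(q\sqrt d)$ or smaller. Two lemmas make this precise.

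\begin{lemma}\label{lm_chebyshev}
Let $U$ be uniform on $[0,1]$, and let $\E[R^2\mid U]\le c^2$ for a constant $c>0$. Then $\P\big(|R|\ge|U-t|\big)\le4c$ for every real $t$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality given $U$, the probability is at most $\int_{\mathbb R}\min\{1,c^2/z^2\}\,dz=4c$.
\end{proof}

\begin{lemma}[Early friends are informative]\label{lm_informative}
In the setting of Lemma~\ref{lm_local}, for every $t\in[0,1]$,
\[
\E\big[\theta b_u\one_{\{t_u<t\}}\big]\ \ge\ qt-\frac{8}{\sqrt{\deg(u)}}-2\eta .
\]
\end{lemma}

We deduce the theorem first and prove Lemma~\ref{lm_informative} afterwards.

\begin{proof}[Proof of Theorem~\ref{th_local}]
We may assume $d\eta\le1$, since otherwise~\eqref{eq_main} is trivial. Put $\varepsilon=10/\sqrt d$, so that $8/\sqrt d+2\eta\le\varepsilon$. Define
\[
\tau=\frac1d\sum_{u\in F}\one_{\{t_u<t_v\}},\qquad
Z^*=\frac1d\sum_{u\in F}a_u\one_{\{t_u<t_v\}},\qquad
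Z=\frac1d\sum_{u\in F}b_u\one_{\{t_u<t_v\}}.
\]
Agent $v$ observes $\tau$ and $Z^*$. By Lemma~\ref{lm_local}, $\P(Z^*\ne Z)\le d\eta$.

The sets $B_u$ are disjoint and do not contain $v$. So the pairs $(t_u,b_u)_{u\in F}$ are independent given $\theta$, and $t_v$ is independent of these pairs and $\theta$ together. Any bounded $X$ satisfies $\E[X\mid\theta]=\E[X]+\theta\,\E[\theta X]$. Hence $\E[Z\mid\theta,t_v]=\beta(t_v)+\theta\gamma(t_v)$, where
\[
\beta(t)=\frac1d\sum_{u\in F}\E\big[b_u\one_{\{t_u<t\}}\big],\qquad
\gamma(t)=\frac1d\sum_{u\in F}\E\big[\theta b_u\one_{\{t_u<t\}}\big].
\]
The bias $\beta$ is $1$-Lipschitz because each $t_u$ is uniform. Lemma~\ref{lm_informative} gives $\gamma(t)\ge qt-\varepsilon$.

Consider the rule that plays $a'=1$ if $Z^*\ge\beta(\tau)$ and $a'=-1$ otherwise.\footnote{In a state-symmetric equilibrium $\beta\equiv0$, and this is the majority rule.} By~\eqref{eq_best_reply} with $w=1$, it suffices to bound $\P(a'\ne\theta)$. Write
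\[
Z-\beta(\tau)=\theta\gamma(t_v)+R,\qquad
R=\big(Z-\E[Z\mid\theta,t_v]\big)+\big(\beta(t_v)-\beta(\tau)\big).
\]
If $Z^*=Z$ and $a'\ne\theta$, then $\theta\big(Z-\beta(\tau)\big)\le0$, and so $|R|\ge\gamma(t_v)\ge qt_v-\varepsilon$. This forces $t_v<\varepsilon/q$ or $|R/q|\ge|t_v-\varepsilon/q|$.

Given $(\theta,t_v)$, the variable $Z$ is an average of $d$ independent terms in $[-1,1]$, and $\tau$ is an average of $d$ independent indicators with mean $t_v$. The two parts of $R$ thus have conditional $L^2$-norms at most $1/\sqrt d$ and $1/(2\sqrt d)$. Lemma~\ref{lm_chebyshev} applies to $R/q$ with $U=t_v$ and $c=3/(2q\sqrt d)$, and yields
\[
\P(a'\ne\theta)\ \le\ d\eta+\frac{\varepsilon}{q}+\frac{6}{q\sqrt d}\ =\ d\eta+\frac{16}{q\sqrt d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm_informative}]
Let $N=\deg(u)$, and put
\[
x=t_u,\qquad y=\frac{|F_{u,T}|}{N},\qquad A=\{t_u<t_v\},\qquad
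\varphi(z)=\begin{cases}\frac1{1-z},& z<t,\\ 0,& z\ge t.\end{cases}
\]
We express the left-hand side through the weight $\one_A\varphi(x)$, which $u$ does not know, and then pass to the weight $\one_A\varphi(y)$, which he does know.

Given $\theta$ and the data of $B_u$, the event $A$ has probability $1-x$. So $\E[W\one_A\varphi(x)]=\E[W\one_{\{x<t\}}]$ for every bounded function $W$ of these variables.\footnote{The factor $1/(1-x)$ is needed. Given $t_u<t$ and $t_v=t$, the time $t_u$ is uniform on $[0,t]$. Given $t_u<t$ and $A$, its density is proportional to $1-t_u$. The proof of Lemma~C.3 in the 2020 version of \citet{ASS} passes from the first condition to the second without this correction.} Apply this to $W=\theta b_u-q$ and to $W=\one_{C_u}$. Since $a_u=b_u$ on $A\setminus C_u$, we get
\begin{equation}\label{eq_step1}
\E\big[\theta b_u\one_{\{x<t\}}\big]-qt
=\E\big[(\theta b_u-q)\one_A\varphi(x)\big]
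\ \ge\ \E\big[(\theta a_u-q)\one_A\varphi(x)\big]-2\eta .
\end{equation}

The weight $w=\one_A\varphi(y)$ is a function of $F_{u,T}$, because $A=\{v\notin F_{u,T}\}$. In particular, it is independent of $\theta s_u$. Inequality~\eqref{eq_best_reply} for agent $u$, with $a'=s_u$, gives $\E[(\theta a_u-q)w]\ge0$. As $|\theta a_u-q|\le2$,
\begin{equation}\label{eq_step2}
\E\big[(\theta a_u-q)\one_A\varphi(x)\big]\ \ge\ -2\,\E\big[\one_A|\varphi(x)-\varphi(y)|\big].
\end{equation}

Given $x$, each of the $N$ friends of $u$ precedes him independently with probability $x$. Therefore $\E[(y-x)^2\mid x]=x(1-x)/N$ and, by symmetry among the friends, $\P(A\mid x,y)=1-y$. From the identity
\[
(1-y)\big(\varphi(x)-\varphi(y)\big)=\one_{\{x<t\}}\frac{x-y}{1-x}+\big(\one_{\{x<t\}}-\one_{\{y<t\}}\big)
\]
we obtain
\[
\E\big[\one_A|\varphi(x)-\varphi(y)|\big]\ \le\ \E\,\frac{|y-x|}{1-x}+\P\big(|y-x|\ge|x-t|\big),
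\]
since the two indicators can differ only if $t$ lies between $x$ and $y$. By the Cauchy--Schwarz inequality given $x$, the first term is at most $\int_0^1 dx/\sqrt{N(1-x)}=2/\sqrt N$. By Lemma~\ref{lm_chebyshev} with $c=1/(2\sqrt N)$, the second is also at most $2/\sqrt N$. Substituting into~\eqref{eq_step2} and~\eqref{eq_step1} proves the lemma.
\end{proof}

\section{Implications: Learning in symmetric networks}\label{sec_symmetric}

A network is \emph{symmetric} if any agent can be mapped to any other by an automorphism. Such a network has no opinion leaders singled out by their position.

\begin{theorem}\label{th_symmetric}
Given $p_0>\frac12$ and $\delta>0$, there is a symmetric network in which $l_\sigma(v)\ge1-\delta$ for all agents $v$, all $p\ge p_0$, and all equilibria $\sigma$.
\end{theorem}

The network comes from the following lemma, proved in Appendix~\ref{app_clubs}.

\begin{lemma}[Networks of clubs]\label{lm_clubs}
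For all integers $n,k\ge2$ and $r\ge1$, there are a symmetric network $G$ and a family of $k$-element sets of agents, called clubs, such that:
\begin{enumerate}
\item[(i)] every agent is in exactly $n$ clubs, and two agents are friends if and only if they share a club;
\item[(ii)] if $u,u'\ne v$ are taken from two different clubs of $v$, then their $r$-neighborhoods in $G\setminus v$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_symmetric}]
Choose $d\ge2$ such that $19/\big((2p_0-1)\sqrt d\big)\le\delta$. Take the network $G$ of Lemma~\ref{lm_clubs} with
\[
n=2d,\qquad k=d^2,\qquad r=6D,\qquad\text{where } D=2d^3 .
\]
Then $d\eta\le d\,2^{-r}\le1/d$. By Theorem~\ref{th_local}, in any network, an agent who meets the local learning requirement with these $(d,r,D)$ satisfies
\begin{equation}\label{eq_17}
1-l_\sigma(v)\ \le\ \frac{17}{(2p_0-1)\sqrt d}\ \le\ \delta .
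\end{equation}
All degrees in $G$ lie between $k-1\ge d$ and $nk=D$. So by (ii), every agent meets the requirement by picking one friend from each of $d$ of his clubs.
\end{proof}

\section{Implications: Robustness to removal of agents}\label{sec_robust}

Suppose now that only the agents of a set $V'$ take part, so that the game is played on $G^{V'}$. The same network of clubs keeps learning, however $V'$ is chosen.

\begin{theorem}\label{th_robust}
Given $p_0>\frac12$ and $\delta>0$, there is a symmetric network $G=(V,E)$ such that
\[
L_\sigma\big(G^{V'}\big)\ \ge\ 1-\frac{\delta}{\alpha}\ \ge\ 1-\frac{\delta}{\alpha^3}
\]
for all $\alpha\in(0,1]$, all $V'\subset V$ with $|V'|\ge\alpha|V|$, all $p\ge p_0$, and all equilibria $\sigma$ of the game on $G^{V'}$.
\end{theorem}

The last expression is the bound stated by \citet{ASS}.

\begin{proof}
Keep $G$ and $(d,r,D)$ from the proof of Theorem~\ref{th_symmetric}. Call a club \emph{active} if more than $d$ of its members are in $V'$. Call an agent of $V'$ \emph{good} if he is in at least $d$ active clubs, and \emph{bad} otherwise.

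A good agent meets the local learning requirement in $G^{V'}$ with parameters $(d,r,D)$. Indeed, he can pick one friend in $V'$ from each of $d$ active clubs. Each of these friends has degree at least $d$ in $G^{V'}$, and passing to $G^{V'}$ only shrinks neighborhoods and degrees. So~\eqref{eq_17} applies to him.

Every bad agent is in more than $d$ inactive clubs, since he has $2d$ clubs in all. Every inactive club contains at most $d$ bad agents. Hence there are no more bad agents than clubs, and the number of clubs is
\[
\frac{n|V|}{k}=\frac{2|V|}{d}\le\frac{2|V'|}{\alpha d}.
\]
Therefore
\[
1-L_\sigma\big(G^{V'}\big)\ \le\ \frac{17}{(2p_0-1)\sqrt d}+\frac{2}{\alpha d}\ \le\ \frac{19}{\alpha(2p_0-1)\sqrt d}\ \le\ \frac\delta\alpha.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec_discussion}

\paragraph{Other signals}
We used only that the signals are independent given the state, that they are independent of the arrival times, and that $\E[\theta s_u]\ge q$. The proofs thus cover agent-specific precisions $p_u\ge p$. They also cover any signal, symmetric or not, from which the state can be guessed with probability at least $p$: take that guess as $a'$ in the proof of Lemma~\ref{lm_informative}.

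\paragraph{What expanders still provide}
The theorems place no limit on the number of agents, and our construction may need far more of them than a Ramanujan graph does. The original argument also bounds the robustness of every regular graph with large girth and a large spectral gap (Lemma~5.1 there). We bypass that lemma and do not reprove it.

\appendix

\section{Networks of clubs}\label{app_clubs}

\begin{proof}[Proof of Lemma~\ref{lm_clubs}]
Consider words in the letters $x_{i,j}$, where $1\le i\le n$ and $1\le j\le k-1$. Call $i$ the \emph{type} of the letter. Let $\Omega$ be the finite set of words of length at most $2r+2$, including the empty word, in which adjacent letters have different types.

Define a permutation $g_i$ of $\Omega$ as follows. For each $w\in\Omega$ that is shorter than $2r+2$ and does not end in a letter of type $i$, let $g_i$ act by the cycle
\[
w\ \to\ wx_{i,1}\ \to\ \cdots\ \to\ wx_{i,k-1}\ \to\ w .
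\]
These cycles are disjoint, and $g_i$ fixes all other words. So $g_i$ has order $k$. We compose permutations from left to right. For any word $x_{i_1,j_1}\cdots x_{i_m,j_m}\in\Omega$, induction on $m$ shows that $g_{i_1}^{j_1}\cdots g_{i_m}^{j_m}$ sends the empty word to this word. Thus
\begin{equation}\label{eq_free}
g_{i_1}^{j_1}\cdots g_{i_m}^{j_m}\ne\mathrm{id}\qquad\text{for every nonempty word } x_{i_1,j_1}\cdots x_{i_m,j_m}\in\Omega .
\end{equation}

Let $V$ be the finite group generated by $g_1,\dots,g_n$. Take as clubs the cosets $v\langle g_i\rangle$, and make two agents friends when they share a club. The subgroups $\langle g_i\rangle$ are distinct by~\eqref{eq_free}, so (i) holds. Left multiplications map clubs to clubs and act transitively on $V$, so the network is symmetric.

Suppose that (ii) fails for the clubs $v\langle g_i\rangle$ and $v\langle g_{i'}\rangle$, where $i\ne i'$. Let $(z_0,\dots,z_\ell)$ be a shortest path in $G\setminus v$ from the first club to the second. Then $\ell\le2r$. Each step of the closed walk $(v,z_0,\dots,z_\ell,v)$ multiplies on the right by a nontrivial power of a generator, starting with $g_i$ and ending with $g_{i'}$.

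Consecutive steps use different generators. For $\ell=0$ this holds because $i\ne i'$. For $\ell\ge1$, a repeated generator would put three consecutive agents of the walk in one coset of that generator, and dropping the middle one would give a shorter path between the two clubs. The walk therefore spells a word of $\Omega$ of length $\ell+2$ whose product is the identity. This contradicts~\eqref{eq_free}.
\end{proof}

\end{document}
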